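\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\B}{{\mathcal B}}
\newcommand{\st}{\mid}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Limit points in two-cardinal derived topologies]{A short proof of the characterization of limit points in two-cardinal derived topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody, Lambie-Hanson and Zhang proved that $x$ is a limit point of $A$ in the $\xi$-th derived topology on $P_\kappa X$ exactly when $A$ is $\xi$-s-strongly stationary in $P_{\kappa_x}x$. We give a short, self-contained proof of all three clauses of their theorem. By choosing a basic neighborhood with as few factors of top level as possible, we show directly that two derived sets suffice to describe the neighborhoods of a point. The theorem then follows by unwinding the definition of $\xi$-s-strong stationarity. The same argument proves Bagaria's theorem on the derived topologies of an ordinal.
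\end{abstract}

\maketitle

\section{Introduction}

Any topology can be refined by declaring the set $d(A)$ of limit points of $A$ to be open, for every $A$. Iterating this operation from the order topology of an ordinal produces the \emph{derived topologies} $\tau_\xi$. Bagaria \cite[Proposition 2.10]{Bagaria} characterized their limit points by an iterated form of simultaneous reflection for pairs of stationary sets. Cody, Lambie-Hanson and Zhang \cite{CLZ} defined derived topologies on $P_\kappa X$, together with a reflection property called \emph{$\xi$-s-strong stationarity}, and their main theorem \cite[Theorem 3.16]{CLZ} is the corresponding two-cardinal characterization. Torres \cite{Torres} independently obtained similar results for a related hierarchy of length $\omega$.

The difficulty in these theorems is that the reflection property concerns two sets of the same level, whereas a basic open set involves any finite number of derived sets, of various levels. The proof in \cite{CLZ}, following \cite{Bagaria}, strengthens reflection for pairs until it applies to every basic open set. It uses a commutation identity for derivatives, a normal form for basic open sets and a separate treatment of $\tau_1$. It then proves three statements by simultaneous transfinite induction, with limit and successor steps. The successor step contains a further induction on the number of sets, with three cases according to how their levels compare.

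In this article we shrink the neighborhood instead. Lemma \ref{lemma_two} says that, below a point $x$ which is not isolated in $\tau_0$, every $\tau_\xi$-neighborhood of $x$ with $\xi>0$ contains one of the form $d_\zeta(S)\cap d_\zeta(T)$. To find $S$ and $T$, take a basic neighborhood inside the given one with as few factors of top level as possible, let $d_\zeta(T)$ be one of these factors, and let $S$ be the intersection of all the other factors. This argument does not mention stationarity and involves no induction on $\xi$. Given the lemma, the definition of $\xi$-s-strong stationarity just says that $A$ meets every punctured neighborhood of $x$. The other two statements of the simultaneous induction are no longer needed along the way, and follow at once afterwards (see Theorem \ref{theorem_main}). The results of \cite{CLZ} on indescribability and Ramseyness are separate, and we do not treat them.

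The closest earlier argument is in Beklemishev and Gabelaia \cite[Section 10]{BG}, a section which they attribute to Beklemishev. For one step $\tau\mapsto\tau^+$ of the construction, they show that twofold reflection implies $m$-fold reflection, characterize the nonisolated points of $\tau^+$, and describe the neighborhoods of a point according to whether or not twofold reflection holds there. The device of regarding an intersection of derived sets as a single set, and using that it is closed, comes from that argument and from the proofs in \cite{Bagaria,CLZ}. For ordinals and finite $\xi$, the description of neighborhoods in Lemma \ref{lemma_two} appears in Golshani \cite[Section 2]{Golshani}, where it is deduced from Bagaria's theorem. Our contribution is to prove this description first, directly and at all levels at once, so that the passage from pairs to finite families disappears. No result from these papers is used below.

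\section{Strong subsets and the order topology}\label{section_order}

Throughout, $\kappa$ is a regular uncountable cardinal, $X\supseteq\kappa$ is a set of ordinals and $P_\kappa X=\{x\subseteq X\st |x|<\kappa\}$. Limit cardinals are infinite, and $\omega$ is one of them. For $x,y\in P_\kappa X$ put $\kappa_x=|x\cap\kappa|$, and write $y\prec x$ if $y\subseteq x$ and $|y|<\kappa_x$. This is a strict partial order, in which the set of predecessors of $x$ is $P_{\kappa_x}x$. Let
\[N_x=P_{\kappa_x}x\cup\{x\}\qquad\text{and}\qquad (a,b]=\{z\in N_b\st a\prec z\}.\]
The \emph{order topology} $\tau_0$ on $P_\kappa X$ is generated by
\[\B_0=\{(a,b]\st a\prec b\}\cup\{\{x\}\st\kappa_x=0\},\]
and $d_0(A)$ is the set of $\tau_0$-limit points of $A$. A set $A$ is \emph{$\prec$-cofinal in $P_{\kappa_x}x$} if $\kappa_x>0$ and for each $a\prec x$ there is a $z\in A$ with $a\prec z\prec x$.

We need the following elementary facts (compare \cite[Section 3.1]{CLZ}).

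\begin{lemma}\label{lemma_order}
Let $x\in P_\kappa X$ and $A\subseteq P_\kappa X$.
\begin{enumerate}
\item The set $N_x$ is $\tau_0$-open, and $\tau_0$ is $T_1$.
\item $x\in d_0(A)$ if and only if $A$ is $\prec$-cofinal in $P_{\kappa_x}x$.
\item $x\in d_0(P_\kappa X)$ if and only if $\kappa_x$ is a limit cardinal.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $y\in N_x$ has an open neighborhood inside $N_x$, namely $\{y\}$ if $\kappa_y=0$ and $(\emptyset,y]$ otherwise. Any $y\neq x$ is omitted by an open neighborhood of $x$, namely $(y,x]$ if $y\prec x$ and $N_x$ otherwise. This proves (1).

If $\kappa_x=0$, then $x$ is isolated and no set is $\prec$-cofinal in $P_{\kappa_x}x$. The same is true if $\kappa_x$ is the cardinal successor of a finite or infinite cardinal $\mu$, because $(a,x]=\{x\}$ for any $a\subseteq x$ of size $\mu$. So (2) and (3) hold in these cases.

Suppose that $\kappa_x$ is a limit cardinal. If $x$ lies in finitely many intervals $(a_i,b_i]$, then $\bigcup_i a_i\prec x$ and each of these intervals contains $(\bigcup_i a_i,x]$. Hence the sets $(a,x]$ with $a\prec x$ form a local base at $x$, which gives (2). For (3), given $a\prec x$, choose $c\subseteq x\cap\kappa$ with $|a|<|c|<\kappa_x$. Then $a\prec a\cup c\prec x$.
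\end{proof}

\section{Derived topologies and $\xi$-s-strong stationarity}

\subsection{The two hierarchies}

By recursion on $\xi$, let $\tau_\xi$ be the topology on $P_\kappa X$ generated by
\[\B_\xi=\B_0\cup\{d_\zeta(A)\st\zeta<\xi\text{ and }A\subseteq P_\kappa X\},\]
and let $d_\xi(A)$ be the set of $\tau_\xi$-limit points of $A$. Call a set \emph{$\xi$-basic} if it is a finite intersection of members of $\B_\xi$. The $\xi$-basic sets form a base for $\tau_\xi$.

The topologies increase with $\xi$, so $d_\xi(A)\subseteq d_\zeta(A)$ for $\zeta\leq\xi$. By Lemma \ref{lemma_order}(1) they are all $T_1$, and derived sets in a $T_1$ space are closed. Thus $d_\zeta(A)$ is $\tau_\xi$-closed whenever $\zeta\leq\xi$. Also, since $N_x$ is open,
\begin{equation}\label{eq_local}
x\in d_\xi(A)\iff x\in d_\xi(A\cap P_{\kappa_x}x).
\end{equation}
In particular, if $x\in d_\xi(A)$ then $A$ has an element $y\prec x$.

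\begin{definition}[{\cite[Definition 3.7]{CLZ}}]\label{definition_stationary}
Let $x\in P_\kappa X$ and $A\subseteq P_\kappa X$. The set $A$ is \emph{$0$-s-strongly stationary in $P_{\kappa_x}x$} if it is $\prec$-cofinal there. For $\xi>0$, it is \emph{$\xi$-s-strongly stationary in $P_{\kappa_x}x$} if $\kappa_x$ is a limit cardinal and the following holds for each $\zeta<\xi$: any two sets $S,T\subseteq P_\kappa X$ that are $\zeta$-s-strongly stationary in $P_{\kappa_x}x$ are both $\zeta$-s-strongly stationary in $P_{\kappa_y}y$ for a single $y\in A\cap P_{\kappa_x}x$.
\end{definition}

\subsection{A local base for $\tau_\xi$}

The following lemma carries the whole argument.

\begin{lemma}\label{lemma_two}
Suppose that $\xi>0$, $\kappa_x$ is a limit cardinal and $x\in U\in\tau_\xi$. Then there are $\zeta<\xi$ and $S,T\subseteq P_\kappa X$ such that
\[x\in N_x\cap d_\zeta(S)\cap d_\zeta(T)\subseteq U.\]
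\end{lemma}

\begin{proof}
Take a $\xi$-basic neighborhood of $x$ inside $U$. By Lemma \ref{lemma_order}(3) we may include $d_0(P_\kappa X)$ among its factors. If $\zeta<\xi$ is the largest index of a derivative among the factors, we have
\begin{equation}\label{eq_basic}
x\in V\cap d_\zeta(A_1)\cap\dots\cap d_\zeta(A_n)\subseteq U,\qquad\text{$V$ is $\zeta$-basic},\qquad n\geq1.
\end{equation}
Keeping $\zeta$ fixed, choose $V,A_1,\dots,A_n$ satisfying \eqref{eq_basic} with $n$ least, and put
\[S=V\cap d_\zeta(A_1)\cap\dots\cap d_\zeta(A_{n-1})\qquad\text{and}\qquad T=A_n.\]
Then $x\in S\cap d_\zeta(T)\subseteq U$, so it suffices to show that $x\in d_\zeta(S)$ and $N_x\cap d_\zeta(S)\subseteq S$.

If $x\notin d_\zeta(S)$, then by shrinking the $\zeta$-basic set $V$ we can arrange that $S=\{x\}\subseteq U$. For $n>1$ this contradicts the minimality of $n$. For $n=1$ it makes $x$ isolated in $\tau_\zeta$, contrary to $x\in d_\zeta(T)$.

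Now let $y\prec x$ belong to $d_\zeta(S)$. Each factor of $S$ contains $x$, so it is either an interval or a set $d_\eta(B)$ with $\eta\leq\zeta$. The factors $d_\eta(B)$ are $\tau_\zeta$-closed, so they contain $y$. By \eqref{eq_local} there is a $z\in S$ with $z\prec y\prec x$. The intervals contain both $z$ and $x$, so they too contain $y$. Hence $y\in S$.
\end{proof}

\subsection{Limit points in $\tau_\xi$}

We can now prove the theorem of Cody, Lambie-Hanson and Zhang. It is stated in \cite{CLZ} for $\xi<\kappa$, but no bound on $\xi$ is needed.

\begin{theorem}[{\cite[Theorem 3.16]{CLZ}}]\label{theorem_main}
Let $\xi$ be an ordinal, $x\in P_\kappa X$ and $A\subseteq P_\kappa X$.
\begin{enumerate}
\item $x\in d_\xi(A)$ if and only if $A$ is $\xi$-s-strongly stationary in $P_{\kappa_x}x$.
\item If $\kappa_x$ is a limit cardinal, the following are equivalent.
\begin{enumerate}
\item $A$ is $(\xi+1)$-s-strongly stationary in $P_{\kappa_x}x$.
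\item Whenever $\zeta\leq\xi$ and $S,T\subseteq P_{\kappa_x}x$ are $\zeta$-s-strongly stationary in $P_{\kappa_x}x$, so is $A\cap d_\zeta(S)\cap d_\zeta(T)$.
\item For all $\zeta$, $S$ and $T$ as in \textup{(b)}, the set $A\cap d_\zeta(S)\cap d_\zeta(T)$ meets $P_{\kappa_x}x$.
\end{enumerate}
\item Let $n<\omega$, and for each $i<n$ let $\zeta_i<\xi$ and let $A_i$ be $\zeta_i$-s-strongly stationary in $P_{\kappa_x}x$. If $A$ is $\xi$-s-strongly stationary in $P_{\kappa_x}x$, then so is $A\cap\bigcap_{i<n}d_{\zeta_i}(A_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on $\xi$, for all $x$ and $A$. Lemma \ref{lemma_order} gives the case $\xi=0$, and shows that both sides fail if $\kappa_x$ is not a limit cardinal. In the remaining case, by the inductive hypothesis, Definition \ref{definition_stationary} says that
\[A\cap P_{\kappa_x}x\cap d_\zeta(S)\cap d_\zeta(T)\neq\emptyset\quad\text{whenever $\zeta<\xi$ and $x\in d_\zeta(S)\cap d_\zeta(T)$.}\]
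The corresponding sets $N_x\cap d_\zeta(S)\cap d_\zeta(T)$ are $\tau_\xi$-open, and by Lemma \ref{lemma_two} they form a local base at $x$. So this condition says exactly that $x\in d_\xi(A)$.

(3) By (1), we have $x\in d_\xi(A)$, and $U=\bigcap_{i<n}d_{\zeta_i}(A_i)$ is a $\tau_\xi$-open neighborhood of $x$. Hence $x\in d_\xi(A\cap U)$, and (1) applies again.

(2) If (a) holds and $\zeta,S,T$ are as in (b), then (3) and (1) for $\xi+1$ give
\[x\in d_{\xi+1}(A\cap d_\zeta(S)\cap d_\zeta(T))\subseteq d_\zeta(A\cap d_\zeta(S)\cap d_\zeta(T)),\]
so (b) holds by (1). Next, (b) implies (c) by (1) and \eqref{eq_local}. Finally, by (1), condition (c) is the definition of (a) with $S$ and $T$ restricted to subsets of $P_{\kappa_x}x$. By \eqref{eq_local}, arbitrary $S$ and $T$ may be replaced by their intersections with $P_{\kappa_x}x$, so (c) implies (a).
\end{proof}

\begin{remark}
We have spelled out three conventions that the statement in \cite{CLZ} requires. First, points with $\kappa_x=0$ are isolated and have no cofinal sets below them, in agreement with \cite[Proposition 3.1 and Corollary 3.2]{CLZ}. Second, ``limit ordinal'' in \cite[Definition 3.7(3)]{CLZ} is read as ``limit cardinal'', as in clause (1) of that definition. Otherwise every set would be $1$-s-strongly stationary in $P_{\kappa_x}x$ when $\kappa_x=\omega_1$. Third, clause (2) of the theorem concerns limit cardinals $\kappa_x$, and nonemptiness in (c) is understood inside $P_{\kappa_x}x$. For other $\kappa_x$, (a) is false while (b) and (c) are vacuous, and with plain nonemptiness the set $A=\{x\}$ would satisfy (c).
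\end{remark}

The characterizations in \cite{CLZ} of the nonisolated points and of the associated ideals are now immediate.

\begin{corollary}
For every $\xi$ and $x\in P_\kappa X$, the following are equivalent.
\begin{enumerate}
\item $x$ is not isolated in $\tau_\xi$.
\item $P_{\kappa_x}x$ is $\xi$-s-strongly stationary in itself.
\item The sets that are not $\xi$-s-strongly stationary in $P_{\kappa_x}x$ form a proper ideal.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{theorem_main}(1), the family in (3) is $\{A\subseteq P_\kappa X\st x\notin d_\xi(A)\}$, which is closed under subsets and finite unions. In view of \eqref{eq_local}, each of the three conditions says that $x\in d_\xi(P_\kappa X)$.
\end{proof}

\subsection{The ordinal case}

The arguments of this section use only Lemma \ref{lemma_order} and the fact that $\prec$ is a strict partial order. Replace $(P_\kappa X,\prec)$ by an ordinal $(\delta,<)$, the set $P_{\kappa_x}x$ by the ordinal $x$, and the conditions ``$\kappa_x=0$'' and ``$\kappa_x$ is a limit cardinal'' by ``$x=0$'' and ``$x$ is a limit ordinal''. Then $\tau_0$ is the usual order topology on $\delta$, for which Lemma \ref{lemma_order} is standard, and Definition \ref{definition_stationary} becomes the definition of $\xi$-s-stationarity. The proofs of Lemma \ref{lemma_two} and Theorem \ref{theorem_main} apply unchanged and give Bagaria's characterization \cite[Proposition 2.10]{Bagaria}:
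\[d_\xi(A)=\{\alpha<\delta\st\text{$A$ is $\xi$-s-stationary in $\alpha$}\}\qquad\text{for all $A\subseteq\delta$.}\]

\begin{thebibliography}{9}

\bibitem{Bagaria}
J.~Bagaria, \emph{Derived topologies on ordinals and stationary reflection}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1981--2002.

\bibitem{BG}
L.~Beklemishev and D.~Gabelaia, \emph{Topological interpretations of provability logic}, in: Leo Esakia on Duality in Modal and Intuitionistic Logics, Springer, 2014. Numbering follows arXiv:1210.7317.

\bibitem{CLZ}
B.~Cody, C.~Lambie-Hanson and J.~Zhang, \emph{Two-cardinal derived topologies, indescribability and Ramseyness}, arXiv:2401.00266, 2024. Numbering follows the preprint.

\bibitem{Golshani}
M.~Golshani, \emph{Completeness of GL and GLP for the natural derived topologies on ordinals}, arXiv:2609.29708, 2026.

\bibitem{Torres}
M.~C.~Torres, \emph{Higher stationarity and derived topologies on $\mathcal P_\kappa(A)$}, arXiv:2402.00805, 2024.

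\end{thebibliography}

\end{document}
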